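\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\title[Wavelet series: the inverse problem]{Convergence and divergence of wavelet series: the inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\dimh{\dim_{\mathcal H}}
\def\dimp{\dim_{\mathcal P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{BAY}{Theorem (Bayart)}

\begin{document}

\begin{abstract}
The sets on which the wavelet expansion of a Besov or Sobolev function converges or diverges at a given rate obey two dimension bounds. We prove converses. On the line, these bounds and a topological condition characterize the whole family of level sets. In higher dimension they characterize the upper rate up to the sharp threshold $\frac1p-s$. In every dimension, and without compact support, we determine all possible Hausdorff and packing spectra.
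\end{abstract}

\maketitle

\section{Introduction}
\subsection{Wavelet expansion}
Fix an orthogonal multiresolution analysis of $L^2(\RR^d)$, with scaling function $\varphi$ and wavelets $\psi^{(i)}$, $1\le i<2^d$. Throughout,
\[
s\ge0,\qquad 1\le p<\infty,\qquad 1\le q\le\infty,\qquad \sigma=d-sp,
\]
and $X$ is one of the complex spaces $B_p^{s,q}(\RR^d)$ and $W^{p,s}(\RR^d)$. We assume that $\varphi$ and the $\psi^{(i)}$ have continuous, fast decaying derivatives of orders $0,\dots,\lfloor s\rfloor+1$. Logarithms are in base $2$.

Let $P_jf$ be the partial sum of order $j$ of the expansion of $f$, and let
\[
Q_jf=P_{j+1}f-P_jf=\sum_{i,k}c^{(i)}_{j,k}\,\psi^{(i)}(2^j\cdot-k).
\]
Where $(P_jf(x))$ converges, the remainder is $R_jf(x)=\sum_{l\ge j}Q_lf(x)$. For $\beta>0$, let $E^-(\beta,f)$, $E^+(\beta,f)$ and $E(\beta,f)$ be the sets where $\frac1j\log|P_jf(x)|$ has, respectively, upper limit, lower limit and limit $\beta$. Replacing ``$=\beta$'' by ``$\ge\beta$'' defines $\mathcal E^\pm(\beta,f)$. For $\beta<0$, we keep only the points of convergence and use $R_jf$ in place of $P_jf$. Put $\RR^*=\RR\setminus\{0\}$ and
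\[
\beta_f(x)=\limsup_j\frac{\log|Q_jf(x)|}{j},\qquad L_f=\bigcup_{\beta\in\RR^*}E(\beta,f).
\]
By Lemma \ref{lem:index}, $E^-(\beta,f)=\{\beta_f=\beta\}$ and $E(\beta,f)=L_f\cap\{\beta_f=\beta\}$. So the pair $(\beta_f,L_f)$ records all these sets at once.

\subsection{Known results}\

\noindent$\blacktriangleright$ {\bf Size of the level sets.} Aubry \cite{Aub} bounded $\dimh\mathcal E^-(\beta,f)$ for $f\in L^p$. For the Haar basis he showed that any set of dimension strictly below the bound is contained in some $\mathcal E^-(\beta,f)$. Bayart and Heurteaux \cite{BH} treated the packing dimension for Haar series, and Esser and Jaffard \cite{EJ} studied the individual terms of general wavelet series. The closest work to ours is \cite{Bay}, whose Theorems 1.1 and 1.2 give the following.

\begin{BAY}
Suppose that $q<\infty$ and that the wavelets are compactly supported. Let $\beta$ range over the positive, or over the negative, elements of $[-s,\sigma/p]$.
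\begin{itemize}
\item[(i)] Neither $\dimh\mathcal E^-(\beta,f)$ nor $\dimp E(\beta,f)$ exceeds $\sigma-p\beta$ when $f\in X$.
\item[(ii)] A generic $f$ has $\dimh E^-(\beta,f)=\sigma-p\beta$ for every $\beta$.
\item[(iii)] Some $f$ has $\dimh E(\beta,f)=\dimp E(\beta,f)=\sigma-p\beta$ for every $\beta$.
\end{itemize}
\end{BAY}

Bayart also shows that the bound $\dimp\mathcal E^+(\beta,f)\le\sigma-p\beta$ can fail if $\sigma>0$ and holds if $\sigma<0$. He asks whether the latter fact needs compact support.

\smallskip
\noindent$\blacktriangleright$ {\bf Inverse problems.} The H\"older exponents of continuous functions are exactly the lower limits of sequences of nonnegative continuous functions \cite{And,DLM,Jaf}; see \cite{CN} for the joint prescription of lower and upper exponents. No dimension constraint occurs in that characterization. Buczolich and Seuret \cite{BS} and Barral \cite{Bar} realized large classes of spectra by measures and by continuous functions.

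\smallskip
\noindent$\blacktriangleright$ {\bf Our results.} Part (i) above gives necessary conditions, and part (iii) gives one extremal example. We replace both by characterizations. Genericity is not considered here. Call a pair $(h,L)$ \emph{admissible} if:
\begin{itemize}
\item[(A)] there are continuous functions $h_k:\RR^d\to\RR$ such that $h=\limsup_kh_k$ and $L$ is the set where $(h_k)$ has a limit in $\RR^*$;
\item[(B)] for every $\beta\in\RR$,
\[
\dimh\{h\ge\beta\}\le\sigma-p\beta,\qquad \dimp\big(L\cap\{h\ge\beta\}\big)\le\sigma-p\beta.
\]
\end{itemize}
The empty set has dimension $-\infty$, so (B) forces $h\le\sigma/p$. The value $h=-\infty$ is allowed.

\begin{theorem}\label{thm:line}
Let $d=1$ and assume that the integer translates of $\psi$ have no common zero; this always holds if $\varphi$ has compact support. There is $f\in X$ with $\beta_f=h$ and $L_f=L$ if and only if $(h,L)$ is admissible.
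\end{theorem}

Thus all the sets $E^-(\beta,f)$ and $E(\beta,f)$ can be prescribed simultaneously, with no exceptional point. The same statement is false for $d\ge2$, and we can say at which rate it breaks down.

\begin{theorem}\label{thm:space}
Let $d$ and the wavelets be arbitrary.
\begin{itemize}
\item[(i)] The pair $(\beta_f,L_f)$ is admissible for every $f\in X$. Conversely, let $(h,L)$ be admissible with $h\le\frac1p-s$, and let $\nu$ be a finite Borel measure. Then some $f\in X$ satisfies $\beta_f=h$ everywhere, $L_f\subset L$ and $\nu(L\setminus L_f)=0$.
\item[(ii)] Let $f\in X$ and $\beta\ge\frac1p-s$. If $\{\beta_f>\beta\}$ is dense in a nonempty open set, then $\beta_f$ takes the value $\beta$ there. Consequently, if $d\ge2$, the number $\frac1p-s$ in {\rm(i)} cannot be increased.
\item[(iii)] For any $\beta\in\RR$, the sets $\{\beta_f\ge\beta\}$, $f\in X$, are exactly the $G_\delta$ sets $G$ with $\dimh G\le\sigma-p\beta$. One may require $\beta_f=\beta$ on $G$.
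\end{itemize}
\end{theorem}

Part (ii) is a counterpart of the Darboux theorem for measures in \cite{BS}. Every set lies in a $G_\delta$ set of the same Hausdorff dimension, so (iii) extends Aubry's converse to our wavelets and to the critical dimension.

For the spectra the answer is complete in every dimension. A \emph{dimension pair} consists of two functions $H\le\Pi$ from $\RR^*$ to $\{-\infty\}\cup[0,d]$, equal to $-\infty$ at the same points, such that $\{H>t\}$ and $\{\Pi>t\}$ are analytic (Suslin) sets for all real $t$. The \emph{spectrum} of a family of sets $F(\beta)$ is the pair of functions $(\dimh F(\beta),\dimp F(\beta))$.

\begin{theorem}\label{thm:spectra}
There is $f\in X$ such that $E(\cdot,f)$ has spectrum $(H,\Pi)$ and $E^-(\cdot,f)$ has spectrum $(H^-,\Pi^-)$ if and only if these are dimension pairs and
\[
H\le H^-,\qquad \Pi\le\Pi^-,\qquad \max\big(\Pi(\beta),H^-(\beta)\big)\le\sigma-p\beta\quad(\beta\in\RR^*).
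\]
\end{theorem}

Taking all four functions equal to $\sigma-p\beta$ on $[-s,\sigma/p]$ gives Bayart's part (iii), now without compact support. To treat the lower limits, define for $\sigma\neq0$ and $0\ne\beta\le\sigma/p$
\[
\Delta(\beta)=\begin{cases}
\dfrac{d\sigma(\sigma-p\beta)}{\sigma^2+sp^2\beta}&\text{if }\beta>0,\\[1mm]
d&\text{if }\beta<0<\sigma,\\
\sigma-p\beta&\text{if }\sigma<0,
\end{cases}
\]
and put $\Delta(\beta)=-\infty$ for $\beta>\sigma/p$.

\begin{theorem}\label{thm:plus}
Let $\sigma\ne0$. Then $\dimp\mathcal E^+(\beta,f)\le\Delta(\beta)$ for all $f\in X$ and $\beta\in\RR^*$. The spectra of the families $E^+(\cdot,f)$, $f\in X$, are exactly the dimension pairs with $H(\beta)\le\sigma-p\beta$ and $\Pi(\beta)\le\Delta(\beta)$ for all $\beta$.
\end{theorem}

In particular Bayart's bound for $\sigma<0$ does not need compact support.

After the preliminaries of Section \ref{sec:prelim}, all necessary conditions are proved in Section \ref{sec:upper}. Section \ref{sec:sets} constructs functions with given level sets, and Section \ref{sec:spectra} functions with given spectra. Section \ref{sec:final} discusses the hypotheses and what remains open.

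\subsection{Notations}
We use the supremum norm on $\RR^d$, and $|B|$ is the diameter of $B$. The letters $c,C$ stand for positive constants which do not depend on the generation or on the point.

\section{Preliminaries}\label{sec:prelim}
\subsection{Dyadic cubes}
Let $\Lambda_j$ be the set of half-open dyadic cubes of side $2^{-j}$, let $\lambda_j(x)$ be the one containing $x$, and let $N_j(E)$ be the number of those meeting $E$. Recall that $\dimp E$ is the infimum of the $t$ such that $E$ is covered by countably many sets $\Phi$ with $N_j(\Phi)=O(2^{tj})$.

For a probability measure $\nu$, let $\underline D_\nu(x)$ and $\overline D_\nu(x)$ be the lower and upper limits of $-\frac1j\log\nu(\lambda_j(x))$. We use the classical relations
\begin{equation}\label{eq:dim}
\dimh E\le\sup_E\underline D_\nu,\qquad
\dimh E=\sup_{\mu(E)=1}\ \operatorname*{ess\,inf}_\mu\underline D_\mu\quad(E\text{ Borel}),
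\end{equation}
and the same relations for $\dimp$ with $\overline D$. See \cite{Cut} and \cite[Chapters 2 and 10]{Fal}; dyadic cubes and balls give the same local dimensions almost everywhere.

\subsection{Besov and Sobolev spaces}
We only need the inclusions $B_p^{s,1}\subset X\subset B_p^{s,\infty}$ and the following description \cite{Mey}: $f\in B_p^{s,q}$ if and only if its scaling coefficients are in $\ell^p$ and the sequence $2^{-\sigma j/p}\big(\sum_{i,k}|c_{j,k}^{(i)}|^p\big)^{1/p}$ is in $\ell^q$. All functions we construct lie in $B_p^{s,1}$ and satisfy $P_0f=0$.

Put $[g]_j=\sum_{\lambda\in\Lambda_j}\sup_\lambda|g|^p$. For $f\in X$, Young's inequality and the decay of the wavelets give $[Q_jf]_j\le C2^{\sigma j}$. Hence
\begin{equation}\label{eq:count}
N_j\big(\{|Q_jf|\ge t\}\big)\le C2^{\sigma j}t^{-p}\qquad(t>0).
\end{equation}

\subsection{Wavelets}
Versions of the next lemma appear in \cite{EJ} and \cite{Bay}.

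\begin{lemma}\label{lem:index}
Let $f\in X$ and $\beta\in\RR^*$.
\begin{itemize}
\item[(a)] $E^-(\beta,f)=\{\beta_f=\beta\}$ and $\mathcal E^\pm(\beta,f)\subset\{\beta_f\ge\beta\}$.
\item[(b)] If $x\in E(\beta,f)$, $\gamma<\beta$ and $\veps>0$, then for every large $j$ there is $l\in[j,(1+\veps)j]$ with $|Q_lf(x)|\ge2^{\gamma l}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\gamma>0$, the relation $Q_jf(x)=O(2^{\gamma j})$ is equivalent to $P_jf(x)=O(2^{\gamma j})$. For $\gamma<0$, it is equivalent to convergence with $R_jf(x)=O(2^{\gamma j})$. This gives (a). For (b), let $j'=\lfloor(1+\veps)j\rfloor$. Then
\[
|P_{j'}f(x)-P_jf(x)|=2^{o(j)}\max(2^{\beta j},2^{\beta j'}),
\]
which exceeds $\sum_{j\le l<j'}2^{\gamma l}$ for large $j$.
\end{proof}

Compact support will be replaced by a weight and a sparse sequence of generations.

\begin{lemma}\label{lem:scales}
There is an increasing concave function $\theta:[0,\infty)\to[0,\infty)$, with $\theta(r)\le r$ and $\theta(r)/\log r\to\infty$, such that $2^{\theta(|x|)}(|\psi^{(i)}(x)|+|\nabla\psi^{(i)}(x)|)$ has fast decay. There are also positive integers $j_n\uparrow\infty$ and $m_n$ with
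\[
j_{n+1}\sim j_n,\qquad n^2+m_n+m_{n+1}=o(j_{n+1}-j_n),\qquad \theta(2^{m_n})/j_n\to\infty.
\]
\end{lemma}
\begin{proof}
Take $\theta(r)=\int_0^r\frac{S(t)}{1+t}\,dt$, where $S$ is concave, $S(0)=1$, $0\le S'\le1$, and $S$ tends to infinity slowly enough. The integrand is nonincreasing and $2^{\theta(r)}\le(1+r)^{S(r)}$, which gives the first assertion.

Let $m(j)$ be the least integer $m\ge\sqrt j$ with $m\theta(2^m)\ge j^2$. Then $m(j)$ is nondecreasing, $m(j)=o(j)$ and $\theta(2^{m(j)})/j\to\infty$. Set $j_{n+1}=j_n+\lceil\sqrt{j_n\,m(2j_n)}\rceil$ and $m_n=m(j_n)$. The gap $j_{n+1}-j_n$ is $o(j_n)$, and its ratio to $m(2j_n)$ tends to infinity. It is also at least $j_n^{3/4}$, so $j_n\ge cn^4$ and the gap is at least $cn^3$.
\end{proof}

We fix these objects. Deleting initial terms and renumbering, we may assume that $j_n-m_n$ and $j_{n+1}-j_n-m_{n+1}$ always exceed any given constant. A sequence is \emph{negligible} if it is $O(2^{-Nj_n})$ for all $N$. For instance, $2^{-\theta(2^{m_n})}$ is negligible. So is $\sum_{|x-k|\ge2^{m_n}}|\psi^{(i)}(x-k)|$, uniformly in $x$.

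\section{Upper bounds and other necessary conditions}\label{sec:upper}
In this section $f\in X$ is fixed.

\subsection{Hausdorff and packing dimension}
\begin{proposition}\label{prop:adm}
The pair $(\beta_f,L_f)$ is admissible.
\end{proposition}
\begin{proof}
For (B) we follow \cite{EJ,Bay}. By \eqref{eq:count}, $\beta_f\le\sigma/p$. Let $\gamma<\beta\le\sigma/p$. The set $\{\beta_f\ge\beta\}$ lies in $\limsup_j\{|Q_jf|\ge2^{\gamma j}\}$, whose Hausdorff dimension is at most $\sigma-p\gamma$ by \eqref{eq:count}. By Lemma \ref{lem:index}, $L_f\cap\{\beta_f\ge\beta\}$ is covered by the sets
\[
\Phi_J=\bigcap_{j\ge J}\ \bigcup_{j\le l\le(1+\veps)j}\{|Q_lf|\ge2^{\gamma l}\},
\]
and $N_j(\Phi_J)\le Cj2^{(\sigma-p\gamma)(1+\veps)j}$ for $j\ge J$. Let $\gamma\to\beta$ and $\veps\to0$.

For (A), let $\chi(t)=\min(t,2t)$ and $h_j=\chi(\frac1j\log S_j)$, where
\[
S_j=|P_jf-P_{\lfloor j/2\rfloor}f|+|Q_{\lfloor3j/4\rfloor}f|+2^{-j^2}.
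\]
These functions are continuous. Write $\beta=\beta_f(x)$. If $\beta>0$, then $S_j(x)=|P_jf(x)|+O(2^{0.8\beta j})$. If $-\infty<\beta<0$, then $S_j(x)=|R_{\lfloor j/2\rfloor}f(x)|+O(2^{0.7\beta j})$. In both cases $\limsup h_j(x)=\beta$, and the limit exists exactly when $x\in E(\beta,f)$. If $\beta=0$, the second term of $S_j$ ensures that $\limsup h_j(x)=0$. If $\beta=-\infty$, then $h_j(x)\to-\infty$.
\end{proof}

\begin{proposition}\label{prop:plus}
If $\sigma\neq0$, then $\dimp\mathcal E^+(\beta,f)\le\Delta(\beta)$.
\end{proposition}
\begin{proof}
We may assume $\beta\le\sigma/p$, and the case $\beta<0<\sigma$ is trivial.

Let $0<\gamma<\beta$. Every point of $\mathcal E^+(\beta,f)$ belongs, for all large $j$, to $\Omega_j=\bigcup_{l<j}\{|Q_lf|\ge2^{\gamma j}\}$. By \eqref{eq:count}, only the indices $l\ge p\gamma j/\sigma-C$ contribute. Put $\rho=p\gamma/\sigma+(\sigma-p\gamma)/d\le1$ and $m=\lfloor\rho j\rfloor$. Then
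\[
N_m(\Omega_j)\le C\sum_{p\gamma j/\sigma-C\le l\le j}2^{\sigma l-p\gamma j+d(m-l)^+}\le Cj\,2^{(\sigma-p\gamma)j},
\]
because the exponent is convex in $l$ and is at most $(\sigma-p\gamma)j+C$ at both ends. Hence $\dimp\mathcal E^+(\beta,f)\le(\sigma-p\gamma)/\rho=\Delta(\gamma)$.

If $\sigma<0$ and $\gamma<\beta$, use instead $\Omega_j=\bigcup_{l\ge0}\{|Q_{j+l}f|\ge2^{\gamma j}(l+1)^{-2}\}$. It has the same covering property, and
\[
N_j(\Omega_j)\le C\sum_{l\ge0}2^{\sigma(j+l)-p\gamma j}(l+1)^{2p}\le C2^{(\sigma-p\gamma)j}.
\]
In both cases let $\gamma\to\beta$.
\end{proof}

\begin{lemma}\label{lem:analytic}
The spectra of $E(\cdot,f)$ and $E^\pm(\cdot,f)$ are dimension pairs.
\end{lemma}
\begin{proof}
Each family consists of the sections $F(\beta)$ of a Borel subset of $\RR^*\times\RR^d$. By \eqref{eq:dim}, $\dimh F(\beta)>t$ if and only if some probability measure $\nu$ gives full mass to $F(\beta)\cap\{\underline D_\nu>t\}$. This is a Borel condition on $(\beta,\nu)$ \cite[Theorem 17.25]{Kec}, so its projection is analytic. For $\dimp$, use $\overline D_\nu$.
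\end{proof}

These three statements prove the necessity in Theorems \ref{thm:line}, \ref{thm:space} (i) and (iii), \ref{thm:spectra} and \ref{thm:plus}.

\subsection{An intermediate value property}
\begin{proof}[Proof of Theorem \ref{thm:space} (ii)]
Let $\{\beta_f>\beta\}$ be dense in the open set $V\ne\varnothing$. Put $t_j=j^22^{\beta j}$ and $g_j=(|Q_jf|/t_j-1)^+$. The set $\Omega_j=\{g_j>0\}$ is open and $F_j=\{g_j\ge1\}\subset\Omega_j$ is closed. We have $\|Q_jf\|_p\le C2^{-sj}$, $\|\nabla Q_jf\|_p\le C2^{(1-s)j}$ and $(s+\beta)p\ge1$. The inequalities of Chebyshev and H\"older give
\[
\vol\Omega_j\le C(2^{-sj}/t_j)^p\le Cj^{-2}2^{-j},\qquad
\|g_j\|_1+\|\nabla g_j\|_1\le C2^j(2^{-sj}/t_j)^p\le Cj^{-2}.
\]
Fix $J$ such that $Y=\RR^d\setminus\bigcup_{j\ge J}F_j$ has positive measure in $V$.

We claim that if $Y$ has positive measure in an open set $W\subset V$, then it has positive measure in $W\cap\Omega_j$ for infinitely many $j$. Indeed, for any large $J'$ the set $Y'=Y\setminus\bigcup_{j\ge J'}\Omega_j$ has positive measure in $W$. So it has positive measure in some open ball $B\subset W\setminus\bigcup_{J\le j<J'}F_j$. The function $g=\sum_{j\ge J'}g_j$ has an integrable weak gradient and vanishes on $Y'$. It is at least $1$ on a nonempty open subset of $B$, because $B$ meets $\{\beta_f>\beta\}$. An indicator function with a weak gradient on $B$ is constant almost everywhere. Applying this to $\min(g,1)$, we see that $B\cap\{0<g<1\}$ has positive measure. This set lies in $Y\cap\bigcup_{j\ge J'}\Omega_j$, which proves the claim.

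Iterating, we obtain nested closed balls, each meeting $Y$ in positive measure and contained in some $\Omega_j\cap V$, with $j\to\infty$. Their intersection contains a point $x\in\overline Y$. Then $|Q_jf(x)|\le2t_j$ for all $j\ge J$, and $|Q_jf(x)|>t_j$ infinitely often. Thus $\beta_f(x)=\beta$.

Now let $d\ge2$ and $\frac1p-s<\gamma\le\sigma/p$. Let $G=\bigcap_kU_k$ be a dense set of Hausdorff dimension $0$, with $U_k\ne\RR^d$ open and decreasing. Put $h=\gamma$ on $G$ and $h=-s$ elsewhere. By what we have proved, $h$ is not of the form $\beta_f$. Yet $(h,\varnothing)$ is admissible. Indeed (B) is clear. For (A), take $\phi$ continuous with $\mathbf 1_{[1,2]}\le\phi\le\mathbf 1_{[1/2,4]}$. Any enumeration of the functions $\phi(2^l\dist(\cdot,U_k^c))$, $k\ge1$, $l\in\ZZ$, has upper limit $\mathbf 1_G$. Apply an affine map, and interleave with constants tending to $-\infty$.
\end{proof}

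\section{Existence of functions with prescribed level sets}\label{sec:sets}
We first choose the size $a_n(x)$ of the terms of generation close to $j_n$. We then prevent these terms from cancelling.

\subsection{From amplitudes to wavelet series}\label{sec:ampl}
A sequence of functions $b_n:\RR^d\to[0,\infty)$ is \emph{feasible} if $[b_n]_{j_n}\le2^{(\sigma+o(1))j_n}$. Put
\[
r_n=n2^{m_n-j_n}=2^{-(1+o(1))j_n},\qquad b_n^*(x)=\sup_{|y-x|\le r_n}b_n(y).
\]
Note that $r_{n+1}\le r_n/3$. Given a feasible sequence, raise $b_n(0)$ to $2^{-j_n^2}$ if it is smaller, and define the \emph{amplitudes}
\[
a_n(x)=\veps_n\sup_y\,b_n(y)\,2^{-\theta(2^{j_n}|x-y|/n)}>0.
\]
Since $[a_n]_{j_n}\le Cn^d\veps_n^p[b_n]_{j_n}$, we can choose $\veps_n=2^{-o(j_n)}\le1$ so that $[a_n]_{j_n}\le n^{-2p}2^{\sigma j_n}$. As $\theta$ is subadditive and $\sup b_n\le2^{Cj_n}$, we have
\begin{gather}
a_n(y)\le2^{\theta(2^{j_n}|x-y|/n)}a_n(x),\label{eq:slow}\\
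\veps_nb_n\le a_n\le b_n^*+\text{a negligible sequence}.\label{eq:ab}
\end{gather}

The wavelets of one generation might all vanish at some point. Following an idea of \cite{EJ}, we therefore use several consecutive generations.

\begin{lemma}\label{lem:synth}
There are $M\ge1$ and $f\in B_p^{s,1}$ such that $Q_jf=0$ unless $j_n\le j<j_n+M$ for some $n$, and such that for large $n$
\[
c\,a_n\le\max_{0\le l<M}|Q_{j_n+l}f|\le Ca_n\quad\text{on }\RR^d.
\]
\end{lemma}
\begin{proof}
Let $F(x)=e^{2\pi\mathrm ix_1}$, and let the $P_j$ act on $F$ through their kernels. Then $P_0F=0$, because $\hat\varphi$ vanishes on $2\pi\ZZ^d\setminus\{0\}$, and $P_jF\to F$ uniformly \cite{Mey}. So there is $M$, depending only on the wavelets, with $|\sum_{0\le l<M}Q_lF|\ge1/2$ everywhere. Let $e^{(i)}_{l,k}$ be the wavelet coefficients of $F$; they are bounded. For $j=j_n+l$ with $0\le l<M$, set $c^{(i)}_{j,k}=a_n(k2^{-j})e^{(i)}_{l,k}$. This defines $f\in B_p^{s,1}$. With $u=|2^jx-k|$, inequality \eqref{eq:slow} gives
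\[
|a_n(k2^{-j})-a_n(x)|\le(2^{\theta(u/n)}-1)\,a_n(x)\le\frac un\,2^{\theta(u)}a_n(x).
\]
By Lemma \ref{lem:scales}, $|Q_jf(x)-a_n(x)(Q_lF)(2^{j_n}x)|\le Ca_n(x)/n$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space} (iii)]
Let $G=\bigcap_kU_k$ with $U_k$ open and decreasing; if $G$ is empty, take $f=0$. Put $\alpha_k=\sigma-p(\beta-1/k)$. To a small cube $B$ assign the index $n(B)$ with $2^{-j_{n(B)+1}}<|B|\le2^{-j_{n(B)}}$. Since $\mathcal H^{\alpha_k}(G)=0$, we can cover $G$ by cubes $B$ such that $\sum|B|^{\alpha_k}\le1$, $n(B)\ge k$, and the closed $r_{n(B)}$-neighbourhood of $B$ lies in $U_k$. (Split $G$ according to the distance to $U_k^c$.)

Let $A_{k,n}$ be the union of the cubes of this cover with $n(B)=n$. Then $N_{j_n}(A_{k,n})\le C2^{\alpha_kj_{n+1}}$, so $b_n=\max_{k\le n}2^{(\beta-1/k)j_n}\mathbf 1_{A_{k,n}}$ is feasible. By \eqref{eq:ab}, the function of Lemma \ref{lem:synth} has $\beta_f=\beta$ on $G$ and $\beta_f\le\beta-1/k$ outside $U_k$.
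\end{proof}

\subsection{The amplitudes of an admissible pair}
\begin{proposition}\label{prop:design}
Let $(h,L)$ be admissible with $h\le\frac1p-s$. There is a feasible sequence whose amplitudes satisfy, at every point $x$:
\begin{itemize}
\item[(a)] $\limsup_n\log a_n(x)/j_n=h(x)$;
\item[(b)] if $x\in L$, this upper limit is a limit;
\item[(c)] if $x\notin L$ and $h(x)\in\RR^*$, there are $\gamma<h(x)$ and arbitrarily large integers $J$ such that $a_n(x)\le2^{\gamma j_n}$ whenever $J\le j_n<4J$.
\end{itemize}
\end{proposition}
\begin{proof}
We take $b_n=\max(b_n',b_n'')$, where $b'_n$ produces the upper limit through rare peaks and $b_n''$ produces the limit on $L$. Let $(h_k)$ be as in (A). Choose $n_1<n_2<\cdots$ such that $j_{n_{k+1}}\ge4^{2k+1}j_{n_k}$, and such that $|h_k(x)-h_k(y)|\le1/k$ whenever $|y|\le k$ and $|x-y|\le r_{n_k}$. For $n<n_1$ put $b_n=0$.

\smallskip\noindent\emph{Step 1: open sets.}
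Let $(\rho_k)$ list the rationals $\le\frac1p-s$, each infinitely often. By (A), $G_k=\{h\ge\rho_k\}$ is the intersection of a decreasing sequence of open sets $(U_{k,l})_l$. The open set
\[
V_k=(-k,k)^d\cap\bigcap_{i\le k,\ \rho_i\le\rho_k}U_{i,k}
\]
contains $G_k\cap(-k,k)^d$. Put $\gamma_k=\rho_k-1/k$ and $\alpha_k=\sigma-p\gamma_k$. Then $\alpha_k>\dimh G_k$ by (B), and $\alpha_k>d-1$ because $\rho_k\le\frac1p-s$.

If $\alpha_k\ge d$, let $O_k=V_k$. Otherwise let $O_k$ be a union of open cubes $B_i\subset V_k$ which cover $G_k\cap(-k,k)^d$ and satisfy $\sum_i|B_i|^{\alpha_k}\le\min(1,r_{n_k}^d)$. With $\delta_k=\dist(\cdot,O_k^c)$, divide $O_k$ into the Whitney-type layers
\[
A_{k,n_k}=\{\delta_k>2r_{n_k}\},\qquad A_{k,n}=\{2r_n<\delta_k\le2r_{n-1}\}\quad(n>n_k).
\]
On the closed $r_n$-neighbourhood $A_{k,n}^*$ of $A_{k,n}$, by which we mean the union of the closed balls of radius $r_n$ centred in $A_{k,n}$, we have $\delta_k>r_n$. We also have $\delta_k\le3r_{n-1}$ there if $n>n_k$. Hence
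\begin{equation}\label{eq:two}
A^*_{k,n}\subset O_k,\quad\text{and for fixed $k$ a point lies in at most two sets $A^*_{k,n}$.}
\end{equation}

\smallskip\noindent\emph{Step 2: the peaks.}
We claim that $N_{j_n}(A_{k,n})\le2^{(\alpha_k+o(1))j_n}$ uniformly in $k$. If $\alpha_k\ge d$, this holds because $A_{k,n}\subset(-k,k)^d$ and $k\le n$. Let $d-1<\alpha_k<d$. Then $A_{k,n_k}$ is empty, as $\vol O_k\le r_{n_k}^d$. A point of $B_i$ with $\delta_k\le R$ is within $R$ of $\partial B_i$, so
\[
\vol\{0<\delta_k\le R\}\le\sum_i\min\big(|B_i|^d,\,2dR|B_i|^{d-1}\big)\le2d\,R^{d-\alpha_k}\sum_i|B_i|^{\alpha_k}.
\]
For $n>n_k$, the cubes of $\Lambda_{j_n}$ meeting $A_{k,n}$ lie in this set with $R=3r_{n-1}$. The claim follows. Therefore
\[
b_n'=\max_{k:\ n_k\le n}2^{\gamma_kj_n}\mathbf 1_{A_{k,n}}
\]
is feasible.

\smallskip\noindent\emph{Step 3: the limit part.}
We use packing covers as in \cite{BH}. For rationals $t<t'$, condition (B) covers $L\cap\{h\ge t'\}$ by countably many sets $\Phi$ with $N_j(\Phi)=O(2^{(\sigma-pt)j})$. List all the resulting pairs as $(\Phi_i,t_i)$. For small enough constants $c_i>0$, the functions $D_n=\sup_ic_i2^{t_ij_n}\mathbf 1_{\Phi_i}$ satisfy $[D_n]_{j_n}\le2^{\sigma j_n}$. Moreover $\liminf_n\log D_n/j_n\ge h$ on $L$. Put
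\[
b_n''=\min(D_n,2^{j_nh_k})\,\mathbf 1_{[-k,k]^d}\qquad(n_k\le n<n_{k+1}).
\]
This sequence is feasible, $\log b_n''/j_n\to h$ on $L$, and
\begin{equation}\label{eq:base}
(b_n'')^*\le2^{(h_k+1/k)j_n}\quad\text{on }\RR^d\qquad(n_k\le n<n_{k+1}).
\end{equation}

\smallskip\noindent\emph{Step 4: verification.}
Let $\rho\le h(x)$ be rational. For infinitely many $k$ we have $\rho_k=\rho$ and $x\in O_k$, and then $b'_n(x)\ge2^{(\rho-1/k)j_n}$ for some $n\ge n_k$. By \eqref{eq:ab}, the upper limit in (a) is at least $h(x)$.

Next let $\rho_i>h(x)$. For large $k$ we have $x\notin U_{i,k}$, hence $x\notin O_k$ if $\rho_k\ge\rho_i$. By \eqref{eq:two}, $(b_n')^*(x)\le2^{\rho_ij_n}$ for all large $n$. Since also $\gamma_k\le\frac1p-s$ for all $k$, we get $\limsup\log(b_n')^*(x)/j_n\le h(x)$. With \eqref{eq:base} and \eqref{eq:ab}, this proves (a), and (b) follows from Step 3.

In the situation of (c), $(h_k(x))$ does not converge. So $h_k(x)+1/k\le\gamma'$ for some $\gamma'<h(x)$ and infinitely many $k$. By \eqref{eq:two}, $(b'_n)^*(x)\ne0$ for at most $2k$ indices $n<n_{k+1}$. The interval $[j_{n_k},j_{n_{k+1}})$ contains $2k+1$ disjoint intervals $[J,4J)$, and one of them contains no such $j_n$. There $b_n^*(x)\le2^{\gamma'j_n}$ by \eqref{eq:base}. So (c) holds for any $\gamma\in(\gamma',h(x))$.
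\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space} (i)]
Apply Lemma \ref{lem:synth} to these amplitudes to get a function $g$. Let $f=\sum_j\xi_jQ_jg$, where the $\xi_j$ are independent and uniform on $[1,2]$. By (a), $\beta_f=h$. By (c) and Lemma \ref{lem:index} (b), applied on $[2J,3J]$, we have $L_f\subset L$.

Fix $x\in L$ and put $\beta=h(x)$. Consider the sum $P_jf(x)$ if $\beta>0$, and $R_jf(x)$ if $\beta<0$. By (b), it contains a term $\xi_lQ_lg(x)$ with $|Q_lg(x)|=2^{(\beta+o(1))j}$. Conditionally on the other variables, its modulus is at most $j^{-2}|Q_lg(x)|$ with probability at most $2j^{-2}$. By the Borel--Cantelli lemma, $x\in E(\beta,f)$ almost surely. Fubini's theorem gives $\nu(L\setminus L_f)=0$ almost surely.
\end{proof}

\subsection{The case of the line}
Let $d=1$. We now exclude cancellation at every point. The reason this is possible is that a $C^1$ curve occupies no area in $\CC$.

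\begin{lemma}\label{lem:w}
If $\varphi$ has compact support, the functions $\psi(\cdot-k)$ have no common zero. Whenever they have no common zero, there is a bounded sequence $(e_k)$ such that $|\sum_ke_k\psi(\cdot-k)|\ge1$ on $\RR$.
\end{lemma}
\begin{proof}
At a common zero $x_0$ the kernels of $P_1$ and $P_0$ agree:
\[
2\sum_m\varphi(2x_0-m)\overline{\varphi(2y-m)}=\sum_k\varphi(x_0-k)\overline{\varphi(y-k)}\qquad(y\in\RR).
\]
Let $D$ be the diameter of the support of $\varphi$. Since $|\sum_k\varphi(x_0-k)|=1$, the right side is a nontrivial finite combination of translates of $\overline\varphi$, and its support has diameter at least $D$. On the left, continuity of $\varphi$ confines $m$ to an open interval of length $D$. So the support has diameter less than $(D+D)/2$, a contradiction.

If there is no common zero, then by compactness and decay, for large $N$ the periodic functions $W_r=\sum_k\psi(\cdot-r-Nk)$, $0\le r<N$, have none either. The set $\{(x,e)\in\RR\times\CC^N:\sum_re_rW_r(x)=0\}$ is then a $C^1$ manifold of real dimension $2N-1$. Its projection on $\CC^N$ has measure zero. Take $e$ outside this projection and rescale it.
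\end{proof}

The next proof uses successive local perturbations of decreasing size, in the manner of Donaldson's quantitative transversality \cite{Don}.

\begin{lemma}\label{lem:step}
Assume that the $\psi(\cdot-k)$ have no common zero, and let $n$ be large enough, depending only on $\psi$. Let $a>0$ satisfy $a(y)\le2^{\theta(|x-y|/n)}a(x)$, and let $z_1,\dots,z_n$ be $C^1$ functions with $|z_l'|\le|z_l|$. Then there is $v=\sum_kc_k\psi(\cdot-k)$, with $|c_k|\le Ca(k)$, such that on $\RR$
\[
|v|+|v'|\le Ca,\qquad |z_l+v|\ge n^{-7}(|z_l|+a)\quad(1\le l\le n).
\]
\end{lemma}
\begin{proof}
The first inequality follows from $|c_k|\le Ca(k)$ and Lemma \ref{lem:scales}. For $m\in\ZZ$ let
\[
I_m=[2mn,2(m+1)n],\qquad w_m=a(2mn)\sum_{\dist(k,I_m)\le n/2}e_k\psi(\cdot-k).
\]
The function $a$ varies by a bounded factor within distance $n$ of $I_m$. So on $I_m$, for large $n$,
\begin{equation}\label{eq:wm}
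|w_m|\ge ca,\qquad |w_m|+|w_m'|\le Ca,\qquad\sum_{m'\in m+2\ZZ,\ m'\ne m}|w_{m'}|\le Cn^{-7}a.
\end{equation}
We look for $v=\sum_m\zeta_mw_m$ with $|\zeta_m|\le1$.

Let $|v_0|+|v_0'|\le Ca$ and $0<\delta\le1$. Consider the curves $\Gamma_l=-(z_l+v_0)/w_m$ on the $2n$ unit subintervals of $I_m$. If $|\Gamma_l|\le2$ at some point of such a subinterval, then $|z_l'|\le|z_l|\le Ca$ on all of it by Gronwall's lemma, so this arc has length at most $C$. For $\eta\le1$, the points of the unit disc within $\eta$ of some $\Gamma_l$ therefore cover an area of at most $Cn^2\eta$. Taking $\eta=c\delta^2n^{-2}$, we find $\zeta_m$ with $|\zeta_m|\le\delta$ and
\[
|z_l+v_0+\zeta_mw_m|=|w_m|\,|\zeta_m-\Gamma_l|\ge c\,\delta^2n^{-2}a\quad\text{on }I_m,\text{ for all }l.
\]
Do this first for even $m$, with $v_0=0$ and $\delta=1$. Then do it for odd $m$, with $v_0=\sum_{m\text{ even}}\zeta_mw_m$ and $\delta=c'n^{-2}$. The odd terms add up to at most $C\delta a$, so for small $c'$ they remove at most half of the bound obtained on the even intervals. With \eqref{eq:wm}, we get $|z_l+v|\ge(cn^{-6}-Cn^{-7})a$ everywhere. For large $n$, this gives $|z_l|+a\le|z_l+v|+Ca\le n^7|z_l+v|$.
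\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Let $(h,L)$ be admissible. Then $h\le\sigma/p=\frac1p-s$, so Proposition \ref{prop:design} provides amplitudes $a_n$. Let $\eta_n=(n!)^{-7}=2^{-o(j_n)}$. Starting from a large index $n_0$, we construct $v_n=\sum_kc_{n,k}\psi(2^{j_n}\cdot-k)$ with $|c_{n,k}|\le Ca_n(k2^{-j_n})$, with $|v_n|+2^{-j_n}|v_n'|\le Ca_n$, and with
\begin{equation}\label{eq:nocancel}
|v_l+\dots+v_n|\ge\eta_n(a_l+\dots+a_n)\quad\text{on }\RR\qquad(n_0\le l\le n).
\end{equation}
Suppose this is done before $n$. Put $z_l=v_l+\dots+v_{n-1}$ for $n_0\le l<n$, and $z_l=0$ for the other $l\le n$. By \eqref{eq:nocancel} and $n^2=o(j_n-j_{n-1})$,
\[
|z_l'|\le C2^{j_{n-1}}\eta_{n-1}^{-1}|z_l|\le2^{j_n}|z_l|.
\]
By \eqref{eq:slow}, Lemma \ref{lem:step} applies in the variable $2^{j_n}x$, and it provides $v_n$.

The function $f=\sum_nv_n$ is in $B_p^{s,1}$, and $\eta_na_n\le|Q_{j_n}f|\le Ca_n$. As before, $\beta_f=h$ and $L_f\subset L$. Let $x\in L$ and $\beta=h(x)$, so that $a_n(x)=2^{(\beta+o(1))j_n}$. If $\beta>0$, then $|P_jf(x)|\ge\eta_na_n(x)$ for $j_n<j\le j_{n+1}$. If $\beta<0$ and $j_{l-1}<j\le j_l$, let $n$ be the first index with $j_n\ge2j_l$. Then
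\[
|R_jf(x)|\ge\eta_na_l(x)-C\sum_{i>n}a_i(x)=2^{(\beta+o(1))j}-2^{(2\beta+o(1))j}.
\]
In both cases $x\in E(\beta,f)$.
\end{proof}

\section{Existence of functions with prescribed spectra}\label{sec:spectra}
As in \cite{Bay}, we work on a Cantor set where the terms cannot cancel. Here the condition only involves a set of digits of density zero, so no dimension is lost. Another sparse set of digits encodes the behaviour required at the point.

\subsection{Parameters}
A \emph{parameter} $z$ consists of a type in $\{1,2,3,4\}$, a rate $\beta\in\RR^*$ and numbers $0\le u\le v<d$, subject to the condition in the table below. Fix a subsequence $j_1=T_1<J_1<T_2<J_2<\cdots$ of $(j_n)$ in which the ratio of consecutive terms tends to infinity. The table also defines a target size $\tau_n(z)$.
\[
\begin{array}{c|l|l}
\text{type}&\text{condition}&\tau_n(z)\\ \hline
1&v\le\sigma-p\beta&2^{\beta j_n}\\
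2&u\le\sigma-p\beta&2^{\beta j_n}\text{ if }j_n\in\{J_k\},\text{ else }0\\
3&\beta>0,\ \sigma>0,\ u=0,\ v\le\Delta(\beta)&2^{\beta j_n}\text{ if }j_n\in\bigcup_k[T_k,J_k),\text{ else }+\infty\\
4&\beta<0<\sigma,\ u=0&2^{\beta J_{k-1}}\text{ if }j_n=J_k,\ k\ge2,\text{ else }0
\end{array}
\]
Put $\kappa_z(j)=vj$ for $j\le T_1$, and
\[
\kappa_z(j)=\max\big(uj,\ vT_k,\ dj-(d-v)T_{k+1}\big)\qquad(T_k\le j\le T_{k+1}).
\]
This function is nondecreasing and $d$-Lipschitz, and $uj\le\kappa_z(j)\le vj$. Moreover $\kappa_z(T_k)=vT_k$ and $\kappa_z(J_k)/J_k\to u$. If $z_j\to z$, then $\kappa_{z_j}(j)=\kappa_z(j)+o(j)$; indeed, as $v<d$, the third term matters only when $j$ is comparable to $T_{k+1}$.

\begin{proposition}\label{prop:cantor}
Let $A$ be a nonempty analytic set of parameters. There are a compact set $K$, a surjection $x\mapsto z(x)$ from $K$ to $A$, and $f\in B_p^{s,1}$ with the following properties.
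\begin{itemize}
\item[(a)] For any $A'\subset A$, the set $\{x:z(x)\in A'\}$ has Hausdorff dimension $\sup_{A'}u$ and packing dimension $\sup_{A'}v$.
\item[(b)] $\beta_f=-\infty$ outside $K$.
\item[(c)] If $z(x)$ has rate $\beta$, then $x$ lies in $E(\beta,f)$ for type $1$, in $E^-(\beta,f)\setminus E(\beta,f)$ for type $2$, and in $E^+(\beta,f)$ for types $3$ and $4$.
\end{itemize}
\end{proposition}

The proof occupies the next two subsections.

\subsection{A Cantor set which encodes the parameters}
Let $\pi:\{0,1,2,\dots\}^\NN\to A$ be a continuous surjection. For $\omega=0^{l_1}10^{l_2}1\cdots\in\{0,1\}^\NN$, put $Z(\omega)=\pi(l_1,l_2,\dots)$, completing the list by zeros if $\omega$ has finitely many ones. Then $Z$ is onto $A$, and $Z(\omega_1\cdots\omega_n00\cdots)\to Z(\omega)$ for every $\omega$.

By orthonormality, the periodic function $w=\sum_k\psi^{(1)}(\cdot-k)$ satisfies $\int_{[0,1]^d}|w|^2=1$. After multiplying $\psi^{(1)}$ by a constant of modulus one, we have $\operatorname{Re}w\ge c$ on a closed dyadic cube $\lambda^*\subset[0,1]^d$, of generation $t$ say. Put $\ell_n=j_n-m_n-2$.

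For each $\omega$ we define a set $K_\omega$ of points $x=\sum_{j\ge1}x_j2^{-j}$, with digits $x_j\in\{0,1\}^d$. Write $\mathbf0$ and $\mathbf1$ for the two constant digits.
\begin{itemize}
\item The positions in $(\ell_n,j_n+t+1]$ are \emph{reserved}. They carry $\mathbf0$, then $\mathbf1$, then $m_n$ times $\mathbf0$, then the $t$ digits of $\lambda^*$, and finally the code digit $\omega_n\mathbf1$.
\item Let $z_j=Z(\omega_1\cdots\omega_n00\cdots)$, where $\omega_1,\dots,\omega_n$ are the bits coded before position $j$. An unreserved position $j$ is \emph{free} if $D(j-1)<\kappa_{z_j}(j)$, where $D(i)$ is $d$ times the number of free positions $\le i$. A free position carries any digit, and the other unreserved positions carry $\mathbf0$.
\end{itemize}
The sets $K_\omega$ are disjoint. Their union $K$ is compact, since the constraint on each digit depends only on the earlier ones. Put $z(x)=Z(\omega)$ on $K_\omega$. For $x\in K$, the reserved digits ensure that
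\begin{equation}\label{eq:good}
\operatorname{Re}w(2^{j_n}x)\ge c,\qquad \{y:|y-x|<2^{m_n-j_n}\}\subset\lambda_{\ell_n}(x).
\end{equation}

We claim that $D(j)=\kappa_z(j)+o(j)$, where $z=Z(\omega)$. The last free position $\le j$ gives $D(j)\le\kappa_z(j)+o(j)$. Let $i\le j$ be the last position which is neither free nor reserved, or $i=0$ if there is none. The reserved positions have density zero by Lemma \ref{lem:scales}, so
\[
D(j)\ge\kappa_z(i)+d(j-i)-o(j)\ge\kappa_z(j)-o(j).
\]
Let $\mu_\omega$ be the probability on $K_\omega$ for which the free digits are independent and uniform. Let $\mu$ be the average of the $\mu_\omega$ when the bits $\omega_n$ are independent and fair. On $K_\omega$, both $\mu_\omega(\lambda_j(x))$ and $\mu(\lambda_j(x))$ equal $2^{-\kappa_z(j)+o(j)}$. So both measures have lower local dimension $u$ and upper local dimension $v$ there. Now \eqref{eq:dim} proves (a): use $\mu$ for the upper bounds and the $\mu_\omega$ for the lower bounds.

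\subsection{The function}
On a cube $\lambda\in\Lambda_{\ell_n}$ which meets $K$, the parameter $z_{\ell_n}$ is determined, and we set
\[
a_n=\min\Big(\tau_n(z_{\ell_n}),\ n^{-2}\big(2^{-d(m_n+2)}2^{\sigma j_n}\mu(\lambda)\big)^{1/p}\Big).
\]
On the other cubes we set $a_n=0$. Then $\sum_ka_n(k2^{-j_n})^p\le n^{-2p}2^{\sigma j_n}$, so
\[
f=\sum_n\sum_{k\in\ZZ^d}a_n(k2^{-j_n})\,\psi^{(1)}(2^{j_n}\cdot-k)\in B_p^{s,1}.
\]
If $x\notin K$, then $a_n$ vanishes on a fixed neighbourhood of $x$ for large $n$. So $Q_{j_n}f(x)$ is negligible, which is (b).

Let $x\in K$ and $z=z(x)$. By \eqref{eq:good}, $Q_{j_n}f(x)-a_n(x)w(2^{j_n}x)$ is negligible. Taking real parts, we see that $|P_jf(x)|$ is comparable to $\sum_{j_n<j}a_n(x)$, up to a bounded error. If $\sum_n a_n(x)<\infty$, then $|R_jf(x)|$ is comparable to $\sum_{j_n\ge j}a_n(x)$, up to an error which is $O(2^{-Nj})$ for all $N$. Moreover $z_{\ell_n}\to z$, and
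\[
a_n(x)=\min\big(\tau_n(z_{\ell_n}),\,2^{e(j_n)+o(j_n)}\big),\qquad e(j)=\frac{\sigma j-\kappa_z(j)}p.
\]

\emph{Type 1.} Here $e(j)\ge\beta j$. So $a_n(x)=2^{(\beta+o(1))j_n}$ and $x\in E(\beta,f)$.

\emph{Type 2.} Here $e(J_k)\ge(\beta+o(1))J_k$, so $\beta_f(x)=\beta$. The terms outside the generations $J_k$ are negligible, and Lemma \ref{lem:index} (b) gives $x\notin E(\beta,f)$.

\emph{Type 3.} Put $\vartheta=1-v/d$ and $S_k=\sigma\vartheta T_k/(p\beta)$. The inequality $v\le\Delta(\beta)$ is equivalent to $vT_k\le(\sigma-p\beta)S_k$. Let $k$ be large and $J_{k-1}\le j_n<J_k$.
\begin{itemize}
\item If $j_n<\vartheta T_k$, then $\kappa_z(j_n)=vT_{k-1}=o(j_n)$, so $a_n(x)=2^{(\sigma/p+o(1))j_n}$. Recall that $\sigma/p\ge\beta$.
\item If $\vartheta T_k\le j_n\le S_k$, the last term of the previous range has size $2^{(\beta+o(1))S_k}$.
\item If $j_n>S_k$, then $\kappa_z(j_n)\le vT_k\le(\sigma-p\beta)j_n$, so $a_n(x)\ge2^{(\beta+o(1))j_n}$.
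\end{itemize}
Hence $|P_jf(x)|\ge2^{(\beta+o(1))j}$. On the other hand, the terms with $j_n<T_k$ are at most $2^{\sigma T_k/p}=2^{o(J_k)}$, and those with $T_k\le j_n<J_k$ are bounded by their targets. So $|P_{J_k}f(x)|\le2^{(\beta+o(1))J_k}$, and $x\in E^+(\beta,f)$.

\emph{Type 4.} Here $e(J_k)\sim\sigma J_k/p>0$, so $a_n(x)$ equals its target for large $n$. The series converges at $x$, and $|R_jf(x)|=2^{(\beta+o(1))J_{k-1}}$ for $J_{k-1}<j\le J_k$. Since $\beta<0$, this gives $x\in E^+(\beta,f)$.

This completes the proof of Proposition \ref{prop:cantor}.

\begin{proof}[Proof of Theorems \ref{thm:spectra} and \ref{thm:plus}]
Necessity was proved in Section \ref{sec:upper}. If $H$ is either member of a dimension pair, the set
\[
\{(\beta,u):u\le H(\beta)\}=\bigcap_{r\in\mathbb Q}\{(\beta,u):u\le r\text{ or }H(\beta)>r\}
\]
is analytic. So are the sets $A$ defined below. If $A$ is empty we take $f=0$, and otherwise we apply Proposition \ref{prop:cantor}.

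For Theorem \ref{thm:spectra}, let $A$ consist of the parameters of type 1 with $u\le H(\beta)$ and $v\le\Pi(\beta)$, and of those of type 2 with $u\le H^-(\beta)$ and $v\le\Pi^-(\beta)$. By hypothesis, the conditions in the table exclude nothing. The set $E(\beta,f)$ consists of the points of type 1 and rate $\beta$, and $E^-(\beta,f)$ consists of all points of rate $\beta$. By (a), their spectra are $(H,\Pi)$ and $(\max(H,H^-),\max(\Pi,\Pi^-))=(H^-,\Pi^-)$.

For Theorem \ref{thm:plus}, let $A$ consist of the parameters of types 1, 3 and 4 with $u\le H(\beta)$ and $v\le\Pi(\beta)$. Then $E^+(\beta,f)$ is the set of points of rate $\beta$. The supremum of $u$ at this rate is $H(\beta)$, by type 1 with $u=v$. The supremum of $v$ is $\Pi(\beta)$, by type 1 if $\sigma<0$ and by type 3 or 4 if $\sigma>0$.
\end{proof}

\section{Final remarks}\label{sec:final}
\subsection{Real-valued functions}
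For real wavelets, the functions built in Section \ref{sec:spectra} are real. Theorem \ref{thm:line}, however, needs complex values. Let $d=1$, let the wavelets be real and compactly supported, and let $\beta=-s-1$. The pair $h\equiv\beta$, $L=\RR$ is admissible. Suppose that a real $f$ realizes it.

By Baire's theorem, there is an open interval on which $|Q_jf|\le2^{(\beta+1/4)j}$ for all large $j$, and the $R_jf$ are continuous there. A second application gives a compact subinterval $I$ on which $|R_jf|\ge2^{(\beta-1/4)j}$ for all large $j$. Then $R_jf$ has constant sign on $I$, so $|\int_IR_jf|\ge|I|\,2^{(\beta-1/4)j}$. But in each generation $l$ only boundedly many wavelets have a nonzero integral over $I$, and their coefficients are $O(2^{(\beta+1/4)l})$ by orthogonality. Hence $\int_IR_jf=O(2^{(\beta-3/4)j})$, a contradiction.

\subsection{Remaining cases}
Theorem \ref{thm:plus} does not cover $\sigma=0$. For $d\ge2$ the spectra are characterized, but the description of the sets themselves is incomplete.

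\begin{question}
Let $d\ge2$. Which functions exceeding $\frac1p-s$ somewhere are of the form $\beta_f$? For which wavelets can one obtain $L_f=L$ in Theorem \ref{thm:space} (i)?
\end{question}

\begin{thebibliography}{99}
\bibitem{And} P. Andersson, \emph{Characterization of pointwise H\"older regularity}, Appl. Comput. Harmon. Anal. 4 (1997), 429--443.
\bibitem{Aub} J.-M. Aubry, \emph{On the rate of pointwise divergence of Fourier and wavelet series in $L^p$}, J. Approx. Theory 138 (2006), 97--111.
\bibitem{Bar} J. Barral, \emph{Inverse problems in multifractal analysis of measures}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 1457--1510.
\bibitem{Bay} F. Bayart, \emph{Convergence and divergence of wavelet series: multifractal aspects}, arXiv:1801.06336.
\bibitem{BH} F. Bayart and Y. Heurteaux, \emph{Multifractal phenomena and packing dimension}, arXiv:1610.00981.
\bibitem{BS} Z. Buczolich and S. Seuret, \emph{Measures and functions with prescribed homogeneous multifractal spectrum}, arXiv:1302.2421.
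\bibitem{CN} M. Clausel and S. Nicolay, \emph{Wavelets techniques for pointwise anti-H\"olderian irregularity}, arXiv:1104.0653.
\bibitem{Cut} C. D. Cutler, \emph{Strong and weak duality principles for fractal dimension in Euclidean space}, Math. Proc. Cambridge Philos. Soc. 118 (1995), 393--410.
\bibitem{DLM} K. Daoudi, J. L\'evy V\'ehel and Y. Meyer, \emph{Construction of continuous functions with prescribed local regularity}, Constr. Approx. 14 (1998), 349--385.
\bibitem{Don} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996), 666--705.
\bibitem{EJ} C. Esser and S. Jaffard, \emph{Divergence of wavelet series: a multifractal analysis}, arXiv:1701.02982.
\bibitem{Fal} K. Falconer, \emph{Techniques in fractal geometry}, Wiley, 1997.
\bibitem{Jaf} S. Jaffard, \emph{Functions with prescribed H\"older exponent}, Appl. Comput. Harmon. Anal. 2 (1995), 400--401.
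\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem{Mey} Y. Meyer, \emph{Ondelettes et op\'erateurs I}, Hermann, 1990.
\end{thebibliography}

\end{document}
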